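\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[authoryear]{natbib}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Polynomials in reproducing kernel Hilbert spaces and moment determinacy:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\small
We give a short proof of the theorem of Dette and Zhigljavsky that moment
determinacy excludes polynomials from the reproducing kernel Hilbert space of a
smooth translation-invariant kernel. If the space contains a non-zero constant,
the Cauchy--Schwarz inequality shows that the zeroth spectral moment can be
lowered while all Hankel matrices stay positive semidefinite. Restoring the
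missing mass at the origin gives a second measure with the original moments.
The same argument covers every degree, and it needs nothing from moment theory
except Hamburger's existence theorem. A variant shows that determinacy of the
spectral measure alone rules out all non-constant polynomials.
}
\end{abstract}

\section{Introduction}\label{sec1}

\subsection{Main results}

Let $X\subseteq\R$ have an interior point, and let $k:\R\to\R$ be a non-constant
positive definite function with $k(0)=1$ which has derivatives of all orders
at~$0$. We write $H(K)$ for the reproducing kernel Hilbert space (RKHS) of the
kernel $K(x,y)=k(x-y)$ on $X$. Bochner's theorem gives
\begin{equation}\label{eq:spectral}
k(x)=\int e^{itx}\,\alpha(dt),\qquad x\in\R,
\end{equation}
with a symmetric probability measure $\alpha$, the {\it spectral measure}. The
moments $c_n=\int t^n\alpha(dt)$ are finite because $k$ is smooth at $0$, and the
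even ones are positive because $k$ is not constant. Put
\[
\alpha_m(dt)=t^{2m}\alpha(dt)/c_{2m},\qquad m=0,1,\ldots,
\]
so that $\alpha_0=\alpha$. Throughout, measures are non-negative Borel measures on
$\R$. A measure with finite moments is {\it determinate} (in the Hamburger sense)
if no other measure has the same moments.

Our purpose is to simplify the proof of the two main theorems of \cite{DZ}. They
assume in addition that $\alpha$ has infinite support, which will not be needed.

\begin{theorem}\label{th:1}
If $\alpha$ is determinate and $\alpha(\{0\})=0$, then $H(K)$ contains no non-zero
constant function.
\end{theorem}

\begin{theorem}\label{th:2}
If $m\ge1$ and $\alpha_m$ is determinate, then $H(K)$ contains no polynomial of
degree exactly $m$.
\end{theorem}

Both are proved by one argument in Section~\ref{sec2}. With a small change it
also gives the following stronger form of Theorem~\ref{th:2}.

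\begin{theorem}\label{th:3}
If $\alpha$ is determinate, then $H(K)$ contains no non-constant polynomial.
\end{theorem}

In \citet[Corollary 1.1(b)]{DZ} this conclusion is obtained for real analytic~$k$.

\subsection{Related results}

For the Gaussian kernel, constants are excluded in \citet[Corollary 4.44]{SC} and
polynomials in \cite{Minh}. \cite{Karvonen} excludes polynomials for integrable
kernels with an exponentially decaying spectral density, by combining analytic
continuation with decay at infinity. That argument is short, but it does not
apply to a general determinate measure, whose kernel need not be analytic and
need not tend to zero.

The closest work is \cite{DZ}, which contains the only proof of
Theorems~\ref{th:1} and~\ref{th:2} in full generality known to us. It translates
membership of $H(K)$ into a statement on best linear unbiased estimation, using a
theorem of \cite{Parzen}. Estimators are then built from mean-square derivatives,
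and their variances are written as ratios of Hankel determinants. To show that the
ratios tend to zero, $\alpha$ is moved to the half-line, the Hamburger and
Stieltjes notions of determinacy are compared by results of \cite{Heyde}, and the
limit of the Christoffel function is taken from \cite{ST}.

We keep two ideas of that proof: differentiating at one interior point, and using
$\alpha_m$ for degree $m$. None of the steps just listed is needed, nor do we
quote any criterion for determinacy or any theorem on the density of polynomials.
Determinacy is used only through its definition.

The two lemmas below are not claimed to be new. Lemma~\ref{lem:fourier} is the
usual feature-map description of an RKHS \citep[Theorem 4.21]{SC}.
Lemma~\ref{lem:atom} belongs to the classical theory of maximal point masses,
which is developed with orthogonal polynomials in \citet[Chapter II]{ST} and
\citet[Chapter 2]{Akhiezer}. The device of altering finitely many terms of a
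moment sequence is also known; see \cite{Dyachenko} for a systematic study. Our
contribution is to combine these facts into a direct proof, and to obtain
Theorem~\ref{th:3}.

\subsection{Main steps in the proofs and structure of the paper}

In Section~\ref{sec:fourier} we write the functions of $H(K)$ as Fourier
integrals. In Section~\ref{sec:atom} we show that a determinate measure has an
atom at $0$ whenever $p(0)^2$ is bounded by a fixed multiple of the integral of
$p^2$ for all polynomials $p$. In Section~\ref{sec:proof} we derive such a bound
from any polynomial in $H(K)$, which finishes the proof of Theorems~\ref{th:1}
and~\ref{th:2}.

Section~\ref{sec3} contains the proof of Theorem~\ref{th:3}. It also recalls the
standard proof of Hamburger's theorem, so that no result on moments has to be
taken on trust in proving the three theorems.

\section{Fourier integrals, point masses and proofs of main results}\label{sec2}

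\subsection{A Fourier representation of functions in $H(K)$}\label{sec:fourier}

Let $\|\cdot\|$ denote the norm of the complex space $L_2(\alpha)$.

\begin{lemma}\label{lem:fourier}
For every $f\in H(K)$ there is $g\in L_2(\alpha)$ such that
\begin{equation}\label{eq:fourier}
f(x)=\int e^{itx}g(t)\,\alpha(dt),\qquad x\in X.
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
To $f=\sum_j a_jK(\cdot,x_j)$ assign $g(t)=\sum_j a_je^{-itx_j}$. By
\eqref{eq:spectral}, the identity \eqref{eq:fourier} holds and
$\|g\|=\|f\|_{H(K)}$. Such finite sums are dense in $H(K)$, so the assignment
extends to an isometry on $H(K)$, and \eqref{eq:fourier} persists by continuity.
\hfill$\Box$

\medskip
Since $\int|t^ng(t)|\,\alpha(dt)\le c_{2n}^{1/2}\|g\|<\infty$, an integral of the
form \eqref{eq:fourier} can be differentiated under the integral sign any number
of times.

\subsection{A point mass of a determinate measure}\label{sec:atom}

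We use the existence theorem of \cite{Hamburger} in the following form
\citep[Chapter 3]{Schmudgen}.

\begin{quote}
{\it If the real matrices $(s_{j+l})_{j,l=0}^n$ are positive semidefinite for all
$n$, then there is a measure $\beta$ with $\int t^n\beta(dt)=s_n$ for all
$n\ge0$.}
\end{quote}

\begin{lemma}\label{lem:atom}
Let $\mu$ be determinate and let $\ve>0$. If
$\ve\,p(0)^2\le\int p^2\,d\mu$ for every real polynomial $p$, then
$\mu(\{0\})\ge\ve$.
\end{lemma}

\noindent{\bf Proof.}
Let $s_n$ be the moments of the signed measure $\mu-\ve\delta_0$, where $\delta_0$
is the unit mass at $0$. For $p(t)=\sum_j a_jt^j$ we have
\[
\sum_{j,l}a_ja_ls_{j+l}=\int p^2\,d\mu-\ve\,p(0)^2\ge0 .
\]
So the $s_n$ are also the moments of a non-negative measure $\beta$. Then
$\beta+\ve\delta_0$ has the same moments as $\mu$, and therefore equals $\mu$.
\hfill$\Box$

\subsection{Proof of Theorems \ref{th:1} and \ref{th:2}}\label{sec:proof}

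Take $m=0$ for Theorem~\ref{th:1} and $m\ge1$ for Theorem~\ref{th:2}. In both
cases $\alpha_m$ is determinate and has no mass at $0$.

Suppose that $f\in H(K)$ is a non-zero polynomial of degree exactly $m$, and let
$g$ be as in Lemma~\ref{lem:fourier}. Fix an interior point $x_0$ of $X$. Then
$b=f^{(m)}(x_0)\ne0$, and all higher derivatives of $f$ vanish. Put
$u(t)=i^mb^{-1}e^{itx_0}g(t)$. Differentiating \eqref{eq:fourier} $m+n$ times at
$x_0$ gives
\[
\int t^{m+n}u(t)\,\alpha(dt)=\frac{f^{(m+n)}(x_0)}{i^n\,b}=
\begin{cases}1,&n=0,\\ 0,&n\ge1.\end{cases}
\]
Hence, for every real polynomial $p$, linearity and the Cauchy--Schwarz inequality
yield
\[
p(0)^2=\Big|\int p(t)\,t^m\,u(t)\,\alpha(dt)\Big|^2
\le c_{2m}\|u\|^2\int p^2\,d\alpha_m .
\]
By Lemma~\ref{lem:atom}, $\alpha_m$ has positive mass at $0$. This is a
contradiction. \hfill$\Box$

\section{An extension of Theorem \ref{th:2} and further discussion}\label{sec3}

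\subsection{Proof of Theorem \ref{th:3}}

We replace the $m$th derivative by an $m$th difference. The unbounded factor $t^m$
then becomes a bounded one, and we can work with $\alpha$ itself.

Suppose that $f\in H(K)$ is a polynomial of degree $m\ge1$, and let $g$ be as in
Lemma~\ref{lem:fourier}. Choose $x_0$ and $h>0$ with
$[x_0-h,\,x_0+(m+1)h]\subseteq X$. The $m$th difference of $f$ with step $h$ is
the constant $b=h^mf^{(m)}(x_0)\ne0$. Thus, for $|x-x_0|<h$,
\[
b=\sum_{j=0}^m(-1)^{m-j}\binom mj f(x+jh)
=\int e^{itx}(e^{ith}-1)^mg(t)\,\alpha(dt).
\]
The function $u(t)=b^{-1}e^{itx_0}(e^{ith}-1)^mg(t)$ lies in $L_2(\alpha)$ and
vanishes at $t=0$. Differentiating the last display repeatedly at $x_0$ shows that
$p(0)=\int p\,u\,d\alpha$ for every real polynomial $p$. In particular $\|u\|>0$,
and
\[
p(0)^2\le\|u\|^2\int_{\R\setminus\{0\}}p^2\,d\alpha
=\|u\|^2\Big(\int p^2\,d\alpha-\alpha(\{0\})\,p(0)^2\Big).
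\]
Lemma~\ref{lem:atom} therefore applies with $\ve=\alpha(\{0\})+\|u\|^{-2}$. It
gives $\alpha(\{0\})\ge\alpha(\{0\})+\|u\|^{-2}$, which is impossible.
\hfill$\Box$

\begin{corollary}
Let $\alpha$ be determinate. The polynomials in $H(K)$ are exactly the constants
if $\alpha(\{0\})>0$. Otherwise the only one is the zero polynomial.
\end{corollary}

\noindent{\bf Proof.}
By Theorems~\ref{th:1} and~\ref{th:3}, it remains to show that $1\in H(K)$ when
$\gamma=\alpha(\{0\})>0$. The kernel $K-\gamma$ is positive semidefinite, since it
has the non-negative spectral measure $\alpha-\gamma\delta_0$. A function $f$
belongs to $H(K)$ if and only if $K(x,y)-\gamma'f(x)f(y)$ is positive semidefinite
for some $\gamma'>0$ \citep[Theorem 3.11]{PR}, and the claim follows.
\hfill$\Box$

\begin{remark}{\rm
Theorem~\ref{th:3} contains Theorem~\ref{th:2}, because determinacy of $\alpha_m$
implies that of $\alpha$. Indeed, if $\nu$ has the moments of $\alpha$, then
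$t^{2m}\nu(dt)=t^{2m}\alpha(dt)$. So $\nu$ and $\alpha$ agree away from $0$, and
they agree at $0$ because their total masses are equal.
}\end{remark}

\subsection{Hamburger's theorem}

For completeness we recall the textbook proof of the theorem quoted in
Section~\ref{sec:atom}. It goes back to M.~Riesz; see \citet[Chapter 2]{Akhiezer}.

Define a linear functional on real polynomials by $L(t^n)=s_n$. The hypothesis
says that $L(p^2)\ge0$. A non-negative polynomial is a sum of two squares, so
$L(p)\ge0$ whenever $p\ge0$. On the space of continuous real functions of
polynomial growth, the functional
\[
N(\varphi)=\inf\{L(p):\ p\mbox{ a polynomial},\ p\ge\varphi\}
\]
is therefore finite and sublinear, and it equals $L$ on polynomials. The
Hahn--Banach theorem extends $L$ to a linear functional $\Lambda\le N$ on this
space. It is positive, since $\varphi\le0$ implies $N(\varphi)\le0$. By the Riesz
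representation theorem there is a measure $\beta$ with
$\Lambda(\varphi)=\int\varphi\,d\beta$ for all continuous $\varphi$ of compact
support.

Let $\chi_r\uparrow1$ be continuous functions of compact support with
$0\le\chi_r\le1$ and $\chi_r=1$ on $[-r,r]$. For a polynomial $p\ge0$ we have
$0\le p(1-\chi_r)\le t^2p/r^2$, and hence
\[
0\le L(p)-\int p\chi_r\,d\beta\le L(t^2p)/r^2 .
\]
Monotone convergence gives $\int p\,d\beta=L(p)$. This extends to all real
polynomials because $4p=(p+1)^2-(p-1)^2$. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem[Akhiezer(1965)]{Akhiezer}
Akhiezer, N.~I. (1965). {\it The Classical Moment Problem and Some Related
Questions in Analysis}. Oliver \& Boyd, Edinburgh.

\bibitem[Dette and Zhigljavsky(2021)]{DZ}
Dette, H. and Zhigljavsky, A. (2021). Reproducing kernel Hilbert spaces,
polynomials, and the classical moment problem. {\it SIAM/ASA J. Uncertain.
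Quantif.} 9(4), 1589--1614. arXiv:2101.11968.

\bibitem[Dyachenko(2017)]{Dyachenko}
Dyachenko, A. (2017). Rigidity of the Hamburger and Stieltjes moment sequences.
arXiv:1712.00650.

\bibitem[Hamburger(1920)]{Hamburger}
Hamburger, H. (1920). \"Uber eine Erweiterung des Stieltjesschen
Momentenproblems. {\it Math. Ann.} 81, 235--319.

\bibitem[Heyde(1963)]{Heyde}
Heyde, C.~C. (1963). Some remarks on the moment problem (I). {\it Quart. J.
Math.} 14, 91--96.

\bibitem[Karvonen(2021)]{Karvonen}
Karvonen, T. (2021). Bumps and polynomials in RKHSs of translation-invariant
kernels. arXiv:2102.10628 (revised version).

\bibitem[Minh(2010)]{Minh}
Minh, H.~Q. (2010). Some properties of Gaussian reproducing kernel Hilbert spaces
and their implications for function approximation and learning theory.
{\it Constr. Approx.} 32, 307--338.

\bibitem[Parzen(1961)]{Parzen}
Parzen, E. (1961). An approach to time series analysis. {\it Ann. Math. Statist.}
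32, 951--989.

\bibitem[Paulsen and Raghupathi(2016)]{PR}
Paulsen, V.~I. and Raghupathi, M. (2016). {\it An Introduction to the Theory of
Reproducing Kernel Hilbert Spaces}. Cambridge University Press.

\bibitem[Schm\"udgen(2017)]{Schmudgen}
Schm\"udgen, K. (2017). {\it The Moment Problem}. Springer, Cham.

\bibitem[Shohat and Tamarkin(1943)]{ST}
Shohat, J.~A. and Tamarkin, J.~D. (1943). {\it The Problem of Moments}. American
Mathematical Society, New York.

\bibitem[Steinwart and Christmann(2008)]{SC}
Steinwart, I. and Christmann, A. (2008). {\it Support Vector Machines}. Springer,
New York.

\end{thebibliography}

\end{document}
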